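\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The Degraded Poisson Wiretap Channel:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laourine and Wagner determined the secrecy capacity of the peak-limited, continuous-time degraded Poisson wiretap channel. We give a short, self-contained proof of their theorem. Both directions rest on one explicit object, the likelihood ratio of the output with respect to the output produced by a constant input. For achievability, we choose on-off waveforms for which every wrong codeword has a likelihood ratio of mean one, so that reliability and secrecy follow from means and variances. The converse is the chain rule followed by data processing. The proof needs no filtering formula, stochastic calculus, discretization limit or earlier coding theorem. It also yields the whole rate-equivocation region.
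\end{abstract}

\section{Introduction}
A receiver that counts photons sees a Poisson process whose rate follows the transmitted light intensity. Kabanov \cite{Kabanov} and Davis \cite{Davis} computed the capacity of this channel with martingale methods, and Wyner \cite{Wyner88} constructed exponentially optimal codes for it. If a second, weaker detector belongs to an eavesdropper, one obtains an optical version of the wiretap channel of \cite{Wyner75}. Its secrecy capacity and rate-equivocation region were found by Laourine and Wagner \cite{LW}.

The converse in \cite{LW} inserts an intermediate process between the two receivers and bounds separately the information lost to added dark current and to thinning. This is done either with the martingale formula for mutual information in terms of the causal conditional mean, or with the derivative formulas of \cite{Guo}. The direct part invokes the error analysis of \cite{Wyner88} at both receivers, together with Kabanov's bound on mutual information. Shende and Wagner \cite{SW} extended the theorem to more capable channels. They reuse that direct part, and for converses they develop further stochastic calculus, including a continuous-time Csisz\'ar sum identity. Han, Endo and Sasaki \cite{HES} treat the channel by discretizing time and applying results for memoryless wiretap channels.

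Our proof never computes a mutual information. Let $U$ be the message, $X$ the input, and $Y$ and $Z$ the outputs of the legitimate receiver and the eavesdropper. Let $Q_y$ and $Q_z$ be the output laws for some fixed input. The chain rule gives
\[
\E\,D(P_{Y|X}\|Q_y)=I(U;Y)+I(X;Y|U)+D(P_Y\|Q_y),
\]
and likewise for $Z$. Degrading the output can only reduce the last two terms, so
\begin{equation}\label{idea}
I(U;Y)-I(U;Z)\le \E\big[D(P_{Y|X}\|Q_y)-D(P_{Z|X}\|Q_z)\big].
\end{equation}
As an illustration, take the Gaussian example of \cite{LW}, with power $P$ and noise levels $N_1$ and $N_1+N_2$, and let the fixed input be zero. The right side of (\ref{idea}) is then at most $P/N_1-P/(N_1+N_2)$ per second, which is the infinite bandwidth secrecy capacity. For the Poisson channel we take a constant input $\alpha$. The right side becomes $\E\int_0^T g(X(t))\,dt$ for an explicit convex function $g$ on $[0,1]$. The equation that defines the optimal $\alpha$ in \cite{LW} turns out to be $g(0)=g(1)$, and their capacity formula is this common value. That is the whole converse.

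The same reference laws give the direct part. If two waveforms are orthogonal after $\alpha$ is subtracted, the likelihood ratio of one has mean one when the other is sent. This fact controls both the decoding errors and the leakage.

The general ideas we use are known. Bounding information by divergence from a reference output law goes back at least to Tops{\o}e \cite{Topsoe}. For degraded wiretap channels, a difference of divergences as in (\ref{idea}) appears in the secrecy capacity per unit cost \cite{ELG} and in optimality conditions for Gaussian channels \cite[Lemma 1]{Zero}. Soltani and Rezki \cite{SR} use a reference-law bound for the discrete-time Poisson wiretap channel at high intensity. Our waveforms are biased Rademacher functions, and they form a variant of the code in \cite{Wyner88}. The stochastic encoder is that of \cite{Wyner75}, and the threshold decoder is that of \cite{Shannon57}. The leakage estimate, which separates the sent codeword from the rest of its bin, follows the channel resolvability approach \cite{Hayashi,BL,HK}. Our contribution is to show that these ideas can be applied directly in continuous time, where they replace all of the machinery above.

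Section II states the theorem and computes the likelihood ratio. Achievability is proved in Section III and the converse in Section IV. Section V treats the rate-equivocation region, and Section VI discusses the scope of the method.

\section{Problem and Result Statement}
An input is a measurable waveform $x:[0,T]\to[0,1]$. For $u\in\{y,z\}$ put
\[
r_u(a)=A_ua+\lambda_u,\qquad A_u>0,\quad\lambda_u\ge0,
\]
and let $P^u_x$ be the law of a Poisson process on $[0,T]$ with rate $r_u(x(t))$. When $x$ is sent, the legitimate receiver's observation $Y$ has law $P_x^y$ and the eavesdropper's observation $Z$ has law $P_x^z$. We assume that
\begin{equation}\label{deg}
A_y\ge A_z,\qquad \frac{\lambda_y}{A_y}\le\frac{\lambda_z}{A_z}.
\end{equation}
As in \cite{LW}, at least one of these inequalities is taken to be strict; otherwise the two channels coincide.

\begin{lemma}[Degradedness \cite{LTU}]\label{lem:deg}
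There is a Markov kernel $W$, not depending on $x$, that maps $P_x^y$ to $P_x^z$ for every $x$.
\end{lemma}
\begin{IEEEproof}
Keep each point independently with probability $p=A_z/A_y\le1$, and add an independent Poisson process of rate $\lambda_z-p\lambda_y\ge0$. The result is Poisson with rate $p\,r_y(x(t))+\lambda_z-p\lambda_y=r_z(x(t))$.
\end{IEEEproof}

An $(M,T)$ code consists of a stochastic encoder, which turns a message $U$ uniform on $\{1,\dots,M\}$ into a random input $X$, and a decoder, which forms an estimate $\hat U$ from $Y$. Its error probability is $P_e=\Pr(\hat U\ne U)$.

\begin{definition}
A secrecy rate $R_s$ is \emph{achievable} if, for every $\epsilon>0$ and every sufficiently large $T$, some $(M,T)$ code has
\[
\tfrac1T\ln M\ge R_s-\epsilon,\qquad P_e\le\epsilon,\qquad \tfrac1T I(U;Z)\le\epsilon .
\]
The \emph{secrecy capacity} is the supremum of these rates.
\end{definition}

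We use the conventions $0^0=1$ and $0\ln0=0\ln^20=0$, and write $s^+=\max(s,0)$.

\begin{theorem}[{\cite[Theorem 1]{LW}}]\label{thm:main}
The equation
\begin{equation}\label{alpha}
\frac{(A_y\alpha+\lambda_y)^{A_y}}{(A_z\alpha+\lambda_z)^{A_z}}
=e^{A_z-A_y}\,\frac{(A_y+\lambda_y)^{A_y+\lambda_y}}{(A_z+\lambda_z)^{A_z+\lambda_z}}\,\frac{\lambda_z^{\lambda_z}}{\lambda_y^{\lambda_y}}
\end{equation}
has a unique solution $\alpha^*$ in $[0,1]$, and the secrecy capacity equals
\begin{equation}\label{Cs}
C_s=\alpha^*(A_y-A_z)+\ln\frac{\lambda_y^{\lambda_y}}{\lambda_z^{\lambda_z}}
+\ln\frac{(A_z\alpha^*+\lambda_z)^{\lambda_z}}{(A_y\alpha^*+\lambda_y)^{\lambda_y}} .
\end{equation}
\end{theorem}

\textbf{Standard facts:} From information theory we use the chain rule, the data processing inequality $D(PW\|QW)\le D(P\|Q)$, Fano's inequality in the form
\begin{equation}\label{fano}
(1-P_e)\ln M-\ln2\le I(U;Y),
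\end{equation}
and the identity
\begin{equation}\label{golden}
\E\,D(P_{S|V}\|Q)=I(V;S)+D(P_S\|Q)
\end{equation}
for random elements $V,S$ and a probability measure $Q$. All of these hold on general alphabets \cite{PW}.

A Poisson process of bounded rate $\rho(t)$ has a Poisson number $k$ of points, with mean $\int\rho$. Given $k$, the points $t_1,\dots,t_k$ are independent with density proportional to $\rho$. Hence the ordered points have density $e^{-\int\rho}\prod_i\rho(t_i)$. Conditioning on $k$ also gives Campbell's formulas \cite{Kingman}: if $\int f^2\rho<\infty$ and $h\ge0$ is bounded, then
\begin{equation}\label{campbell}
\E\sum_i f(t_i)=\int f\rho,\qquad \Var\sum_i f(t_i)=\int f^2\rho,\qquad \E\prod_i h(t_i)=e^{\int(h-1)\rho}.
\end{equation}

\textbf{The reference laws:} Fix $\alpha\in(0,1)$. Let $Q_u$ be the output law for the constant input $\alpha$. This is a homogeneous Poisson process of rate $q_u=r_u(\alpha)>0$. Define
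\[
g_u(a)=r_u(a)\ln\frac{r_u(a)}{q_u}-r_u(a)+q_u,\qquad g=g_y-g_z,\qquad R_u=\alpha g_u(1)+(1-\alpha)g_u(0),
\]
and let $v<\infty$ be the maximum of $r_u(a)\ln^2(r_u(a)/q_u)$ over $a\in[0,1]$ and $u\in\{y,z\}$. The next two lemmas contain all the calculations needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:L}
Fix $u$, let $L_x=dP_x^u/dQ_u$, and let $\E_x$ and $\Var_x$ refer to $P_x^u$. For all inputs $x$ and $x'$,
\begin{gather}
D(P_x^u\|Q_u)=\E_x\ln L_x=\int_0^T g_u(x(t))\,dt,\qquad \Var_x\ln L_x\le vT,\label{moments}\\
\E_xL_{x'}=\exp\left(\frac{A_u^2}{q_u}\int_0^T(x(t)-\alpha)(x'(t)-\alpha)\,dt\right).\label{cross}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Write $\rho(t)=r_u(x(t))$, $\rho'(t)=r_u(x'(t))$ and $q=q_u$. Dividing the two densities gives
\[
L_x=e^{-\int(\rho-q)}\prod_i\frac{\rho(t_i)}{q}.
\]
Now (\ref{campbell}) with $f=\ln(\rho/q)$ gives (\ref{moments}). With $h=\rho'/q$ it gives
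\[
\ln\E_xL_{x'}=-\int(\rho'-q)+\int\Big(\frac{\rho'}{q}-1\Big)\rho=\frac1q\int(\rho-q)(\rho'-q),
\]
which is (\ref{cross}).
\end{IEEEproof}

\begin{lemma}\label{lem:g}
The function $g$ is strictly convex on $[0,1]$. Equation (\ref{alpha}) has a unique solution $\alpha^*$ in $[0,1]$, and $0<\alpha^*<1$.\footnote{If $\lambda_y=\lambda_z=0$, the left side of (\ref{alpha}) at $\alpha=0$ is read as its limit, which is $0$.} For $\alpha=\alpha^*$,
\[
g(0)=g(1)=C_s>0,\qquad\text{and hence}\qquad R_y-R_z=C_s\quad\text{and}\quad g\le C_s\text{ on }[0,1].
\]
\end{lemma}
\begin{IEEEproof}
Let $\phi_u=r_u\ln r_u$ and $K=\phi_y-\phi_z$. Then $g_u$ is $\phi_u$ minus its tangent at $\alpha$, so
\[
g(a)=K(a)-K(\alpha)-K'(\alpha)(a-\alpha).
\]
By (\ref{deg}), for $a>0$,
\[
g''(a)=K''(a)=\frac{A_y}{a+\lambda_y/A_y}-\frac{A_z}{a+\lambda_z/A_z}>0 .
\]
After taking logarithms, (\ref{alpha}) reads $K'(\alpha)=K(1)-K(0)$. The mean value theorem gives a solution in $(0,1)$, and it is unique because $K'$ is strictly increasing. For this $\alpha$ we have $g(1)=g(0)$. Since $g_u(0)=\lambda_u\ln(\lambda_u/q_u)+A_u\alpha$, the value $g(0)$ is exactly (\ref{Cs}). It exceeds $g(\alpha)=0$ by strict convexity.
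\end{IEEEproof}

\section{Achievability of $C_s$}
\textbf{The waveforms:} Given $T$, $\alpha$ and $n$, we construct on-off waveforms $x_1,\dots,x_n$. Start with the single interval $[0,T]$. At step $j$, cut every current interval into a left piece and a right piece, of relative lengths $\alpha$ and $1-\alpha$. Set $x_j=1$ on the left pieces and $x_j=0$ on the right pieces.

Each $x_j$ is on for a total time $\alpha T$. On each interval cut at step $j$, the function $x_j-\alpha$ has integral zero and all earlier waveforms are constant. Therefore $\int_0^T(x_i-\alpha)(x_j-\alpha)\,dt=0$ for $i\ne j$. Abbreviate $L_{x_j}$ to $L_j$ and $\E_{x_i}$ to $\E_i$. At either receiver $u$, Lemma \ref{lem:L} gives
\begin{equation}\label{three}
\E_i\ln L_i=TR_u,\qquad \Var_i\ln L_i\le vT,\qquad \E_iL_j=1\quad(j\ne i).
\end{equation}
We need no other property of the code.

\begin{theorem}\label{thm:ach}
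Let $\alpha\in(0,1)$, and let $R,R'\ge0$ satisfy $R+R'<R_y$. There are $(M,T)$ codes with $M=\lceil e^{RT}\rceil$ such that $P_e\to0$ as $T\to\infty$ and
\[
I(U;Z)\le T(R_z-R')^++\sqrt{vT}+1 .
\]
In particular, every secrecy rate $R<C_s$ is achievable.
\end{theorem}
\begin{IEEEproof}

\textbf{Encoding:} Let $J=\lceil e^{R'T}\rceil$. Take $n=MJ$ waveforms as above, and split their indices into bins $B_1,\dots,B_M$ of size $J$. To send $m$, transmit $x_i$ with $i$ uniform on $B_m$.

\textbf{Decoding:} Fix $\theta$ with $R+R'<\theta<R_y$. The legitimate receiver outputs the bin of the first $j$ with $L_j\ge e^{\theta T}$. If there is no such $j$, it outputs $1$.

\textbf{Analysis of $P_e$:} When $x_i$ is sent, an error requires that $\ln L_i<\theta T$, or that $L_j\ge e^{\theta T}$ for some $j\ne i$. By (\ref{three}) with $u=y$ and the inequalities of Chebyshev and Markov,
\[
P_e\le\frac{v}{(R_y-\theta)^2\,T}+MJe^{-\theta T}\longrightarrow0 .
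\]

\textbf{Analysis of $I(U;Z)$:} Now let $u=z$. Given $U=m$, the law of $Z$ has density $\frac1J\sum_{j\in B_m}L_j$ with respect to $Q_z$. So by (\ref{golden}),
\[
I(U;Z)\le\E\,D(P_{Z|U}\|Q_z)=\frac1{MJ}\sum_{m=1}^M\sum_{i\in B_m}\E_i\ln\Bigg(\frac{L_i}{J}+\frac1J\sum_{j\in B_m\setminus\{i\}}L_j\Bigg).
\]
For $a>0$ and $b\ge0$ we have $a+b\le\max(a,1)(1+b)$, and thus $\ln(a+b)\le(\ln a)^++b$. By (\ref{three}), each expectation above is therefore at most
\[
\E_i(\ln L_i-\ln J)^++1\le(TR_z-\ln J)^++\E_i|\ln L_i-TR_z|+1\le T(R_z-R')^++\sqrt{vT}+1 .
\]

For the last assertion, take $\alpha=\alpha^*$ and $R'=R_z$, which is nonnegative by (\ref{moments}). By Lemma \ref{lem:g}, the condition $R+R'<R_y$ is then $R<C_s$. The leakage is at most $\sqrt{vT}+1=o(T)$.
\end{IEEEproof}

\section{The Converse for the Secrecy Capacity}
\begin{lemma}\label{lem:conv}
For every $(M,T)$ code and every $\alpha\in(0,1)$,
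\[
I(U;Y)-I(U;Z)\le\E\int_0^Tg(X(t))\,dt .
\]
\end{lemma}
\begin{IEEEproof}
Given $(U,X)$, the outputs have laws $P_X^y$ and $P_X^z$. Hence (\ref{moments}), the identity (\ref{golden}) with $V=(U,X)$, and the chain rule give
\begin{align}
\E\int_0^Tg_y(X(t))\,dt&=I(U;Y)+I(X;Y|U)+D(P_Y\|Q_y),\label{decY}\\
\E\int_0^Tg_z(X(t))\,dt&=I(U;Z)+I(X;Z|U)+D(P_Z\|Q_z).\label{decZ}
\end{align}
All terms are finite, since $g_y$ and $g_z$ are bounded and the terms on the right are nonnegative. The kernel $W$ of Lemma \ref{lem:deg} maps $P_{Y|X}$, $P_{Y|U}$, $P_Y$ and $Q_y$ to $P_{Z|X}$, $P_{Z|U}$, $P_Z$ and $Q_z$, respectively. By data processing,
\[
I(X;Z|U)\le I(X;Y|U)\qquad\text{and}\qquad D(P_Z\|Q_z)\le D(P_Y\|Q_y).
\]
Subtracting (\ref{decZ}) from (\ref{decY}) proves the lemma.
\end{IEEEproof}

\begin{theorem}[Converse]\label{thm:conv}
No secrecy rate above $C_s$ is achievable.
\end{theorem}
\begin{IEEEproof}
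Take $\alpha=\alpha^*$, so that $g\le C_s$ by Lemma \ref{lem:g}. By (\ref{fano}) and Lemma \ref{lem:conv}, every code satisfies
\[
(1-P_e)\ln M-\ln2\le I(U;Y)\le TC_s+I(U;Z).
\]
If $R_s$ is achievable, dividing by $T$ and letting $T\to\infty$ gives $(1-\epsilon)(R_s-\epsilon)\le C_s+\epsilon$ for every $\epsilon\in(0,1)$. Hence $R_s\le C_s$.
\end{IEEEproof}

Together with Lemma \ref{lem:g}, Theorems \ref{thm:ach} and \ref{thm:conv} prove Theorem \ref{thm:main}.

\section{Rate-Equivocation Region}
The second result of \cite{LW} follows from the same two estimates. For $M\ge2$, the normalized equivocation of a code is
\[
\Delta=\frac{H(U|Z)}{H(U)}=1-\frac{I(U;Z)}{\ln M}.
\]

\begin{definition}
A pair $(R,d)$ of nonnegative numbers is \emph{achievable} if, for every $\epsilon>0$ and every sufficiently large $T$, some $(M,T)$ code has $\frac1T\ln M\ge R-\epsilon$, $P_e\le\epsilon$ and $\Delta\ge d-\epsilon$.
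\end{definition}

Since $g_u$ is $\phi_u$ minus its tangent at $\alpha$, the rate $R_u$ equals
\[
R_u(\alpha)=\alpha\phi_u(1)+(1-\alpha)\phi_u(0)-\phi_u(\alpha).
\]
This expression is continuous on $[0,1]$ and vanishes at both endpoints. Also $R_y(\alpha)\ge R_z(\alpha)$, because $K$ is convex.

\begin{theorem}[{\cite[Theorem 5]{LW}}]
The pair $(R,d)$ is achievable if and only if, for some $\alpha\in[0,1]$,
\[
Rd\le R_y(\alpha)-R_z(\alpha),\qquad R\le R_y(\alpha),\qquad d\le1 .
\]
\end{theorem}

\subsection{Direct result}
If $R=0$, use the codes of Theorem \ref{thm:ach} at any positive secrecy rate below $C_s$, for which $\Delta\to1$. If $R>0$, then $\alpha\in(0,1)$. Apply Theorem \ref{thm:ach} with a message rate $R_1\in(0,R)$ and with $R'=R_y-R$. Since $R_z-R'\le R(1-d)$, we obtain $P_e\to0$ and
\[
\Delta\ge1-\frac{R(1-d)}{R_1}-o(1).
\]
Choosing $R_1$ close enough to $R$ meets the definition.

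\subsection{Converse}
Given a code, let $\alpha=\frac1T\E\int_0^TX(t)\,dt$. If $0<\alpha<1$, use this $\alpha$ for the reference laws. The convex functions $g_y$ and $g$ lie below their chords on $[0,1]$, so (\ref{decY}) and Lemma \ref{lem:conv} give
\[
I(U;Y)\le TR_y(\alpha),\qquad I(U;Y)-I(U;Z)\le T\big(R_y(\alpha)-R_z(\alpha)\big).
\]
These bounds also hold if $\alpha\in\{0,1\}$, because the outputs are then independent of $U$. Combining them with (\ref{fano}) yields
\[
(1-P_e)\frac{\ln M}{T}\le R_y(\alpha)+\frac{\ln2}{T},\qquad
(\Delta-P_e)\frac{\ln M}{T}\le R_y(\alpha)-R_z(\alpha)+\frac{\ln2}{T}.
\]
For an achievable pair, take codes with $\epsilon\to0$ and $T\to\infty$, and pass to a subsequence along which $\alpha$ converges. By continuity, the first two inequalities of the theorem hold at the limit (the first is automatic if $Rd=0$). The third follows from $\Delta\le1$. \hfill$\blacksquare$

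\section{Conclusion and Discussion}
The secrecy capacity of the degraded Poisson wiretap channel is the common endpoint value $g(0)=g(1)$ of one convex function. Data processing shows that no code can exceed the maximum of $g$. Orthogonal on-off waveforms use only the two endpoints, and they attain it.

The direct part used degradedness only to identify the best $\alpha$. The converse used it in an essential way, so it does not cover the more capable channels of \cite{SW}. It would be interesting to know whether that extension has an equally elementary proof. Our waveforms, like those of \cite{Wyner88}, also rely on unlimited bandwidth, and they do not address the bandwidth-limited problem of \cite{SR}.

\end{document}
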